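\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\eqd}{\stackrel{d}{=}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}

\title{\bf Exponents of Multivariate Operator-Self-Similar\\
Random Fields: An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Li and Xiao proved that the state space scaling of a proper, stochastically
continuous, wide-sense operator-self-similar random field can be realized by
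matrix powers $r^D$, and they described the exponent $D$ and the accompanying
shifts. A short, self-contained proof of their full theorem is given. The
exponent is obtained as a limit of difference quotients of the scaling
operators nearest to the identity. Neither Lie theory nor the convergence of
types theorem is used.
\end{abstract}

\section{Introduction}

A stochastic process is self-similar if a change of the time scale has the
same effect on its law as an affine change of the state variable. Lamperti
\cite{L62} discovered that, under mild conditions, the scalar factor in this
affine change is a power of the time factor. Matrix factors were treated by
Laha and Rohatgi \cite{LR82}, Hudson and Mason \cite{HM82} and Sato
\cite{S91}, while Bierm\'e, Meerschaert and Scheffler \cite{BMS07} studied
real-valued random fields whose parameter is rescaled by the matrices
$r^E=\exp(E\ln r)$. Li and Xiao \cite{LX11} brought the two settings together
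in the following definition, where $\eqd$ denotes equality of
finite-dimensional distributions.

\begin{defn}\label{def}
Suppose that the eigenvalues of the $d\times d$ matrix $E$ lie in the open
right half-plane. An $\R^m$-valued random field $X=\{X(t),\,t\in\R^d\}$ is
\emph{wide-sense operator-self-similar} (w.o.s.s.) with time-variable scaling
exponent $E$ if each $r>0$ admits a non-random matrix $B(r)$ and a non-random
function $a_r:\R^d\to\R^m$ with
\begin{equation}\label{woss}
\{X(r^Et),\,t\in\R^d\}\eqd\{B(r)X(t)+a_r(t),\,t\in\R^d\}.
\end{equation}
It is \emph{o.s.s.} if every $a_r$ can be taken to be zero, and \emph{o.s.s.\
in the sense of Hudson and Mason} if every $a_r$ can be taken to be a constant
function.
\end{defn}

The field is \emph{stochastically continuous} if $t\mapsto X(t)$ is continuous
in probability. It is \emph{proper} if, for every $t\ne0$, the law of $X(t)$ is
\emph{full}, that is, carried by no affine hyperplane. The main theorem of Li
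and Xiao \cite[Theorem 2.1]{LX11} says that for such fields one can take
$B(r)=r^D$. It also locates the spectrum of $D$ and gives the continuity of
the shifts.

\begin{rem}\label{rem:choice}
The difficulty is that $B(r)$ need not be unique. If $E=I$ and the components
of $X$ are independent copies of L\'evy's Brownian field, then \eqref{woss}
holds with $B(r)=r^{1/2}O(r)$ for arbitrary orthogonal matrices $O(r)$. Thus a
given family $B(r)$ need be neither continuous nor multiplicative, and a good
one has to be selected.
\end{rem}

The proof in \cite{LX11} follows the method of \cite{HM82,S91}. It works with
the group $G$ of all matrices that can serve as $B(r)$ for some $r$. A
degenerate case, in which the matrix does not determine $r$, is characterized
and treated separately. In the remaining case $r$ is shown to be a continuous
function on $G$, and the convergence of types theorem \cite{B66} shows that it
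is not constant near the identity. The exponent then comes from the theorem
that the exponential image of the tangent space of a closed matrix group is a
neighborhood of the identity, together with Cauchy's functional equation. In
later work, Didier, Meerschaert and Pipiras \cite{DMP17} quote the o.s.s.\
version of the result and prove a time-domain counterpart by the same method.

Our purpose is to give a proof that needs only subsequences and matrix
calculus. We work with the \emph{pairs} $(\ln r,B(r))$, so that $r$ never has
to be recovered from the matrix and the degenerate case does not arise. A
countability argument takes the place of convergence of types. Finally, among
the matrices admissible for a given $r$ we select one \emph{nearest to the
identity}, and this takes the place of the theorem on closed matrix groups.

Several of the devices are borrowed. The statement of Lemma \ref{lem:group} is
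a known special case of the lifting of one-parameter subgroups; see Gl\"ockner
\cite{G07} and the references there. We prove it directly. The passage from
small group elements to a one-parameter group by taking high powers goes back
to von Neumann \cite{vN29}. A related minimal-distance argument, attributed to
Hirschfeld \cite{H90}, appears in Tao's account of Hilbert's fifth problem
\cite{T14}. The arctangent in Lemma \ref{lem:shift} comes from Doob's centering
constants \cite{D53}, and the normalization in the last step of the proof of
Theorem \ref{thm:main} is a matrix form of the one in \cite{LX11}.

The results are stated in Section 2 and proved in Section 3.

Our notation is that of \cite{LX11}. The real $n\times n$ matrices form the
space $\End(\R^n)$, with operator norm $\|\cdot\|$ and identity $I$, and the
invertible ones form the group $\Aut(\R^n)$. A matrix belongs to $Q(\R^n)$ if
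its spectrum lies in the open right half-plane. It belongs to $M(\R^n)$ if its
spectrum lies in the closed right half-plane and its minimal polynomial has no
multiple root on the imaginary axis.

\section{Main results}

Fix integers $d,m\ge1$ and a matrix $E\in Q(\R^d)$. The first statement is
Theorem 2.1 of \cite{LX11}.

\begin{thm}\label{thm:main}
Suppose that the $\R^m$-valued random field $X=\{X(t),\,t\in\R^d\}$ is proper,
stochastically continuous and w.o.s.s.\ with time-variable scaling exponent
$E$. Then there are $D\in M(\R^m)$ and a continuous map $(r,t)\mapsto b_r(t)$
from $(0,\infty)\times\R^d$ to $\R^m$ such that
\begin{equation}\label{main}
\{X(r^Et),\,t\in\R^d\}\eqd\{r^DX(t)+b_r(t),\,t\in\R^d\},\qquad r>0.
\end{equation}
The matrix $D$ lies in $Q(\R^m)$ if and only if $X(0)$ is a.s.\ equal to a
constant $a\in\R^m$. When this is so, setting $b_0(t)\equiv a$ extends $b$
continuously to $[0,\infty)\times\R^d$.
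\end{thm}

The matrix $D$ is called a \emph{space-scaling exponent} of $X$. The same
proof covers the two narrower notions in Definition \ref{def}, and so gives
Theorem 2.2 of \cite{LX11} as well.

\begin{thm}\label{thm:oss}
Let $X$ be as in Theorem \ref{thm:main}.
\begin{itemize}
\item[(i)] If $X$ is o.s.s., then $D$ and $b$ can be chosen with $b\equiv0$.
In that case $D\in Q(\R^m)$ is equivalent to $X(0)=0$ a.s.
\item[(ii)] If $X$ is o.s.s.\ in the sense of Hudson and Mason, then $D$ and
$b$ can be chosen with $b_r(t)$ independent of $t$.
\end{itemize}
\end{thm}

\section{Existence of space-scaling exponents: Proofs of Theorems
\ref{thm:main} and \ref{thm:oss}}

We first recall what the classes $Q$ and $M$ mean for matrix powers. For a
complex Jordan block $J=\lambda I+N$ of size $p$, the matrix
$r^J=r^\lambda\sum_{k<p}(\ln r)^kN^k/k!$ has norm of exact order
$r^{\operatorname{Re}\lambda}|\ln r|^{p-1}$ as $r\downarrow0$. Hence, for
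$H\in\End(\R^n)$,
\begin{equation}\label{jordan}
H\in Q(\R^n)\iff\lim_{r\downarrow0}\|r^H\|=0,\qquad
H\in M(\R^n)\iff\limsup_{r\downarrow0}\|r^H\|<\infty .
\end{equation}

Two lemmas are needed. The first controls the shifts.

\begin{lem}\label{lem:shift}
Let $U_n\to U$ and $V_n\to V$ in probability in $\R^m$, and let
$V_n\eqd U_n+v_n$ with $v_n\in\R^m$ non-random. Then there is exactly one
$v\in\R^m$ with $V\eqd U+v$, and $v_n\to v$.
\end{lem}

\begin{proof}
By tightness there is an $R$ such that, for all $n$, the events
$\{|U_n|\le R\}$ and $\{|U_n+v_n|\le R\}$ both have probability greater than
$1/2$. They intersect, so $|v_n|\le2R$. Every limit point $v$ of $\{v_n\}$
satisfies $V\eqd U+v$. This relation determines each coordinate $v^j$, because
$x\mapsto\E\arctan(U^j+x)$ is strictly increasing.
\end{proof}

The second lemma produces the exponent. We give $\R\times\Aut(\R^m)$ the group
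law $(s,A)(u,B)=(s+u,AB)$.

\begin{lem}\label{lem:group}
Let $\Gamma$ be a closed subgroup of $\R\times\Aut(\R^m)$ such that
$\Gamma_s=\{A:(s,A)\in\Gamma\}$ is nonempty for every $s\in\R$. Then there is
a $D\in\End(\R^m)$ with $\e^{sD}\in\Gamma_s$ for all $s\in\R$.
\end{lem}

\begin{proof}
Pick $B_s\in\Gamma_s$ for each $s$. The set $\{(s,B_s):s\in\R\}$ is an
uncountable subset of a Euclidean space, so not all of its points are
isolated. Thus $(u_n,B_{u_n})\to(u,B_u)$ for some $u$ and some $u_n\ne u$. Put
$s_n=u_n-u$. Then $B_{u_n}B_u^{-1}\in\Gamma_{s_n}$ and $B_{u_n}B_u^{-1}\to I$.
For large $n$, the set $\Gamma_{s_n}$ therefore meets the compact ball
$\{A:\|A-I\|\le1/2\}\subset\Aut(\R^m)$, and we can choose
\[
A_n\in\Gamma_{s_n}\quad\text{with}\quad
\|A_n-I\|=\min_{A\in\Gamma_{s_n}}\|A-I\|.
\]
The numbers $\eps_n=|s_n|+\|A_n-I\|$ are positive and tend to $0$. Along a
subsequence, $\eps_n^{-1}(s_n,A_n-I)$ converges to a limit $(c,L)$, so that
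\begin{equation}\label{expand}
s_n=\eps_nc+o(\eps_n),\qquad A_n=I+\eps_nL+o(\eps_n),\qquad |c|+\|L\|=1 .
\end{equation}

Fix $x\in\R$ and let $k_n=\lfloor x/\eps_n\rfloor$, so that $k_n\eps_n\to x$.
The logarithmic series gives $\log A_n=\eps_nL+o(\eps_n)$, and hence
\[
(s_n,A_n)^{k_n}=\big(k_ns_n,\ \exp(k_n\log A_n)\big)\longrightarrow
(cx,\e^{xL}).
\]
As $\Gamma$ is a closed group, we obtain
\begin{equation}\label{flow}
\e^{xL}\in\Gamma_{cx}\qquad\text{for all }x\in\R .
\end{equation}

Suppose that $c=0$. Then $\e^{-\eps_nL}\in\Gamma_0$ by \eqref{flow}, so
$\e^{-\eps_nL}A_n\in\Gamma_{s_n}$. But \eqref{expand} gives
\[
\|\e^{-\eps_nL}A_n-I\|=o(\eps_n),\qquad\text{whereas}\qquad
\|A_n-I\|=\eps_n+o(\eps_n).
\]
This contradicts the choice of $A_n$. So $c\ne0$, and \eqref{flow} proves the
lemma with $D=L/c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
There are three steps.

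\smallskip
(i) \emph{The exponent.} Let $\Gamma$ be the set of pairs
$(s,A)\in\R\times\End(\R^m)$ for which there is a shift $f:\R^d\to\R^m$ with
\begin{equation}\label{gamma}
\{X(\e^{sE}t),\,t\in\R^d\}\eqd\{AX(t)+f(t),\,t\in\R^d\}.
\end{equation}
Each $\Gamma_s$ is nonempty by \eqref{woss}. The matrix $A$ in \eqref{gamma} is
invertible, since for $t\ne0$ the law of $X(\e^{sE}t)$ is full and is carried
by a translate of the range of $A$. If $(s,A)$ and $(u,B)$ belong to $\Gamma$,
with shifts $f$ and $g$, then substituting $\e^{uE}t$ and $\e^{-sE}t$ for $t$
in \eqref{gamma} shows that $(s+u,AB)$ and $(-s,A^{-1})$ belong to $\Gamma$,
with respective shifts
\begin{equation}\label{shifts}
Ag(t)+f(\e^{uE}t)\qquad\text{and}\qquad -A^{-1}f(\e^{-sE}t).
\end{equation}
So $\Gamma$ is a subgroup of $\R\times\Aut(\R^m)$.

Let $(s_n,A_n)\in\Gamma$, with shifts $f_n$, converge to $(s,A)$. For each $t$
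we have $X(\e^{s_nE}t)\to X(\e^{sE}t)$ and $A_nX(t)\to AX(t)$ in probability,
so $f_n(t)$ has a limit $f(t)$ by Lemma \ref{lem:shift}. Passing to the limit
in the finite-dimensional distributions gives \eqref{gamma}. Thus $\Gamma$ is
closed, and Lemma \ref{lem:group} provides a matrix $D$ and functions $b_r$
satisfying \eqref{main}.

\smallskip
(ii) \emph{Continuity for $r>0$.} For any $r_n>0$ and $t_n\in\R^d$,
\begin{equation}\label{seq}
X(r_n^Et_n)\eqd r_n^DX(t_n)+b_{r_n}(t_n).
\end{equation}
If $(r_n,t_n)\to(r,t)$ with $r>0$, then by stochastic continuity and Lemma
\ref{lem:shift}, $b_{r_n}(t_n)$ converges to the unique $v$ with
$X(r^Et)\eqd r^DX(t)+v$. This $v$ is $b_r(t)$.

\smallskip
(iii) \emph{The limit $r\downarrow0$.} Put
$\ell=\limsup_{r\downarrow0}\|r^D\|\in[0,\infty]$, and note that $r^E\to0$ as
$r\downarrow0$ by \eqref{jordan}.

Suppose that $\ell=0$, that is, $D\in Q(\R^m)\subset M(\R^m)$. Let
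$(r_n,t_n)\to(0,t)$ with $r_n>0$. In \eqref{seq} we then have
$X(r_n^Et_n)\to X(0)$ and $r_n^DX(t_n)\to0$ in probability. By Lemma
\ref{lem:shift}, $X(0)$ is a.s.\ a constant $a$, and $b_{r_n}(t_n)\to a$. Hence
$b_0\equiv a$ extends $b$ continuously.

Suppose that $\ell>0$, that is, $D\notin Q(\R^m)$. Choose $r_n\downarrow0$ such
that $\|r_n^D\|\to\ell$ and $r_n^D/\|r_n^D\|$ converges to a matrix $A$,
necessarily of norm $1$. Take $t_n\equiv t\ne0$ in \eqref{seq} and divide by
$\|r_n^D\|$. With the convention $\infty^{-1}=0$, Lemma \ref{lem:shift} gives
\[
\ell^{-1}X(0)\eqd AX(t)+v\qquad\text{for some }v\in\R^m .
\]
The right side is not a.s.\ constant, because $A\ne0$ and $X(t)$ is full.
Therefore $X(0)$ is not a.s.\ constant, and $\ell<\infty$. By \eqref{jordan},
$D\in M(\R^m)$. The two cases together give all the remaining assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:oss}]
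In the definition of $\Gamma$, admit only $f\equiv0$ for Part (i), and only
constant $f$ for Part (ii). Both classes of shifts are preserved by
\eqref{shifts} and by pointwise limits. So the preceding proof applies without
change, and every $b_r$ lies in the admitted class. In Part (i), if
$D\in Q(\R^m)$, then $a=\lim_{r\downarrow0}b_r(0)=0$.
\end{proof}

\begin{rem}
In both theorems, properness can be weakened to the following condition: for
each $\theta\in\R^m\setminus\{0\}$ there is some $t$ such that
$\langle\theta,X(t)\rangle$ is not a.s.\ constant. Indeed, properness was used
only twice. In Step (i), a vector $\theta\ne0$ orthogonal to the range of $A$
would violate this condition. In Step (iii), take for $\theta$ a nonzero row of
$A$ and choose $t$ accordingly. In particular, it is enough that $X(t)$ be full
for a single $t$.
\end{rem}

Lemma \ref{lem:group} works equally well in the time domain, where it yields
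the existence assertion of \cite[Theorem 2.3]{DMP17}.

\begin{prop}
Let $X=\{X(t),\,t\in\R^d\}$ be a stochastically continuous $\R^m$-valued random
field and let $D\in\End(\R^m)$. Suppose that each $r>0$ admits an
$A\in\Aut(\R^d)$ with $\{X(At),\,t\in\R^d\}\eqd\{r^DX(t),\,t\in\R^d\}$. Then
there is an $F\in\End(\R^d)$ such that one can take $A=r^F$ for every $r>0$.
\end{prop}

\begin{proof}
Consider the pairs $(s,A)\in\R\times\Aut(\R^d)$ with
$\{X(At)\}\eqd\{\e^{sD}X(t)\}$. They form a group by substitution, as in Step
(i), and this group is closed by stochastic continuity. Apply Lemma
\ref{lem:group} with $d$ in place of $m$.
\end{proof}

\end{document}
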